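\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\Opt}{\operatorname{Opt}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\numberwithin{equation}{subsection}

\title{\textsc{Optimal Skew-Holomorphic Jacobi Forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, for all indices at once, the weakly skew-holomorphic Jacobi forms of weight one whose polar terms all have discriminant $-3$, or all have discriminant $-4$. Forms of this kind underlie penumbral moonshine. Modulo forms without poles they span a space of dimension twenty-three. Twenty-one members of the natural basis belong to genus zero groups. The other two, of indices $65$ and $85$, belong to groups of genus one and three. For every other negative fundamental discriminant we bound the index explicitly in terms of the class number. As an application we obtain non-vanishing results for Heegner divisors and central $L$-values with prescribed Atkin--Lehner signs.
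\end{abstract}

\tableofcontents

\section{Introduction}

The modular forms that occur in moonshine have very small poles. In weight zero the geometric meaning of this is classical: a modular curve carries a function with just one simple pole exactly when its genus is zero. In weight $\frac12$ the existence of a form with a given pole depends upon the vanishing of central values of $L$-functions, and it is much less clear that geometry should have the last word.

In this paper we determine how far it does for the two smallest poles that a weakly skew-holomorphic Jacobi form of weight one can have. The answer is a genus zero classification with exactly two exceptions.

\subsection{Questions}

Harvey--Rayhaun \cite{HR} observed, and Griffin--Mertens \cite{GM} proved, that a modular form $2q^{-3}+248+\cdots$ of weight $\frac12$ is the graded superdimension of a module for the Thompson group. Duncan--Harvey--Rayhaun \cite{DHR} later placed this example in a family, which they called penumbral moonshine. Its cases are labelled by a negative fundamental discriminant $D$, the basic values being $-3$ and $-4$, and by a genus zero extension of some $\Gamma_0(m)$ that contains the Fricke involution. The modular object attached to such a label is a weakly skew-holomorphic Jacobi form of weight $1$ and index $m$ whose polar terms all have discriminant $D$. We call a form with this property \emph{$D$-optimal}.

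The genus zero hypothesis guarantees that a $D$-optimal form exists, because it makes the relevant space of obstructions vanish. But existence only requires one Fourier coefficient to vanish on that space, and this might happen in any genus.

\begin{quest}\label{q1}
For $D=-3$ and $D=-4$, what are all the $D$-optimal forms? Do they all come from genus zero groups?
\end{quest}

\begin{quest}\label{q2}
For general $D$, how large can the index of a $D$-optimal form with a pole be?
\end{quest}

The closest earlier result is due to Cheng--Duncan \cite{CD}. They treat the dual Weil representation, which is the setting of umbral moonshine, and show that the optimal mock Jacobi forms of weight one with shadows of theta type are classified by genus zero groups. The divisors that govern their problem are supported on cusps, whereas ours are supported on CM points. For prime $m$, Question \ref{q1} can be answered by combining \cite{Bor} with Mazur's theorem \cite{Maz} that the Fricke quotient of $X_0(m)$ has no rational torsion in its Jacobian. We know of no answer for general $m$ in the literature. The Atkin--Lehner eigenspaces of newforms that vanish at square-free level have been listed by Padurariu--Park--Voight \cite{PPV}. Our task is to control the eigenspaces that do not vanish.

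\subsection{Main Results}

A weakly skew-holomorphic Jacobi form of weight $1$ and index $m$ amounts to a vector $F=(F_r)_{r\bmod 2m}$ of weakly holomorphic modular forms of weight $\frac12$ (see \S\ref{s:forms}), with expansions
\begin{equation}\label{e:F}
F_r(\tau)=\sum_{D'\equiv r^2\bmod 4m}C_F(D',r)q^{D'/4m}.
\end{equation}
It is $D$-optimal if $C_F(D',r)=0$ for every negative $D'$ other than $D$. Let $\Opt_{m,D}$ be the space of $D$-optimal forms of index $m$, modulo those that have no pole.

The group $O_m:=\{a\bmod 2m\mid a^2\equiv1\bmod 4m\}$ acts on such forms by permuting components, so we have a decomposition
\begin{equation}
\Opt_{m,D}=\bigoplus_{\alpha}\Opt_{m,D}^\alpha
\end{equation}
over the characters $\alpha$ of $O_m$. This group is naturally the group of Atkin--Lehner involutions of $\Gamma_0(m)$, so each $K<O_m$ determines an extension $\Gamma_0(m)+K$ of $\Gamma_0(m)$ in $\SL_2(\RR)$. For $m\in\{65,85\}$ let $\alpha_m$ be the unique non-trivial character of $O_m$ with $\alpha_m(-1)=1$.

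Our first main result answers Question \ref{q1}.

\begin{thm}\label{t:class}
Let $D\in\{-3,-4\}$, let $m$ be a positive integer and let $\alpha$ be a character of $O_m$. Then $\dim\Opt_{m,D}^\alpha=1$ in the following cases, and $\dim\Opt_{m,D}^\alpha=0$ in all others.
\begin{enumerate}
\item $D=-3$, $\alpha=1$ and $m\in\{1,3,7,13,19,21,31,39,49\}$.
\item $D=-4$, $\alpha=1$ and $m\in\{1,2,5,10,13,17,25,26,29,34,41,50\}$.
\item $D=-4$, $m\in\{65,85\}$ and $\alpha=\alpha_m$.
\end{enumerate}
The group $\Gamma_0(m)+\ker(\alpha)$ has genus zero in cases 1 and 2. In case 3 it has genus one for $m=65$ and genus three for $m=85$.
\end{thm}

For other discriminants we do not obtain a list, but we reduce the problem to a finite one. Write $h(D)$ for the class number, $\psi(m)$ for the index of $\Gamma_0(m)$ in $\SL_2(\ZZ)$, and $\nu$ for the number of primes that divide $m$ but not $D$.

\begin{thm}\label{t:bound}
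Let $D$ be a negative fundamental discriminant. Suppose that $m\nmid D$ and $\Opt_{m,D}\neq\{0\}$. Then for every prime $\ell\nmid m$ we have
\begin{equation}\label{e:bound}
\psi(m)<12\,\frac{(\ell+1)(\ell^2+1)}{\ell-1}\,2^\nu h(D).
\end{equation}
In particular $\psi(m)<180\cdot2^\nu h(D)$ if $m$ is odd. For each $D$ the space $\bigoplus_m\Opt_{m,D}$ is finite-dimensional, and the indices that occur in it satisfy $m=O_\epsilon(|D|^{\frac12+\epsilon})$ or $m\mid D$.
\end{thm}

\subsection{Methods}

By Borcherds' form \cite{Bor} of the Gross--Kohnen--Zagier theorem, a non-zero element of $\Opt^\alpha_{m,D}$ makes a certain Heegner class $y^\alpha$ torsion in the Jacobian of the Fricke quotient of $X_0(m)$. We have no control over its order, so Abel's theorem does not yet give a function of small degree. We therefore apply $T_\ell-\ell-1$. The resulting divisor vanishes modulo $\ell$, and for odd $\ell$ this forces it to be principal. Ogg's method \cite{Ogg} of counting supersingular points then gives Theorem \ref{t:bound}. The Eisenstein property of rational torsion is familiar from \cite{Maz}. For other uses of the arithmetic of modular Jacobians to show that particular divisors have infinite order, see Baker \cite{Bak} and Lupoian--Rawson \cite{LR}.

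For an exact classification we need $\ell=2$, where reduction can fail to be injective on torsion. The main technical point, Lemma \ref{l:torsion}, is that this failure does not affect our divisors. It is a relative, at the prime $2$, of the results of Mazur \cite{Maz} and Vatsal \cite{Vat} on multiplicative subgroups of modular Jacobians, and we deduce it from the unbounded denominators theorem of Calegari--Dimitrov--Tang \cite{CDT}. When $D$ is $-3$ or $-4$, the extra automorphisms of the CM curves allow us to divide the divisor by $3$ or $2$. What remains is the divisor of a function of degree $2^{\nu-1}$. For $\nu=1$ this is the genus zero property, and for $\nu\geq2$ it leaves only three odd indices to be examined.

Even indices are reduced to odd ones by means of the index raising operators, as in \cite{CD}. The four that survive and are not listed in Theorem \ref{t:class} are excluded with theta blocks of Gritsenko--Skoruppa--Zagier \cite{GSZ}. No step requires a computer.

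\subsection{Moonshine}

The two exceptional forms have polar coefficients of both signs. Thus the genus zero principle holds without exception once positivity is imposed: for $D\in\{-3,-4\}$ a square modulo $4m$, there is a $D$-optimal form of index $m$ whose polar coefficients are non-negative and not all zero if and only if $\Gamma_0(m)+O_m$ has genus zero (see Corollary \ref{c:pos}). We do not know whether the forms of indices $65$ and $85$ are related to finite groups.

\subsection{Central Values}

For odd $m$ we prove more than the absence of optimal forms: outside the list of Theorem \ref{t:class}, the class $y^\alpha$ has infinite order. By the Gross--Zagier formula this produces a newform $f$ of weight $2$ and level dividing $m$, with Atkin--Lehner signs given by $\alpha$, such that
\begin{equation}
L'(f,1)L(f\otimes\chi_D,1)\neq0,
\end{equation}
provided that $(m,D)=1$. See Corollary \ref{c:L} for the precise statement. Non-vanishing results for sufficiently large level can also be proved by averaging, as in \cite{Duk}. The present method gives the exact set of exceptions for $D=-3$ and $D=-4$.

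\subsection{Overview}

Notation is collected in \S\ref{s:notn}. In \S\ref{s:back} we state the results on Jacobi forms, Heegner divisors and reduction that we use. The proofs occupy \S\ref{s:opt}. We set up the problem in \S\ref{s:def}, study torsion in \S\ref{s:tors}, prove Theorem \ref{t:bound} in \S\ref{s:fin} and Theorem \ref{t:class} in \S\ref{s:class}, and discuss $L$-values in \S\ref{s:L}. The appendix contains the few genera and Fourier coefficients that are needed.

\section{Notation Guide}\label{s:notn}

\begin{small}
\begin{description}\itemsep0pt
\item[$a(n)$] For an exact divisor $n$ of $m$, the element of $O_m$ that is $-1$ modulo $2n$ and $1$ modulo $2m/n$. Every element of $O_m$ has this form, and $a(m)=-1$.
\item[$D$, $\chi_D$] A negative fundamental discriminant, and its quadratic character.
\item[$\ex(x)$, $q$, $y$] We put $\ex(x)=e^{2\pi ix}$, $q=\ex(\tau)$ and $y=\ex(z)$, for $\tau$ in the upper half-plane $\HH$ and $z\in\CC$.
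\item[$\Gamma_0(m)+K$] The group generated by $\Gamma_0(m)$ and the $W_n$ with $a(n)\in K$.
\item[$J_0(m)$, $J^+$] The Jacobians of $X_0(m)$ and $X^+$.
\item[$\nu$] The number of primes dividing $m$ but not $D$.
\item[$\pi$] The quotient map $X_0(m)\to X^+$.
\item[$\psi(m)$] The number $m\prod_{p\mid m}(1+1/p)$.
\item[$R_m(D)$] The set of $r\bmod 2m$ with $r^2\equiv D\bmod 4m$.
\item[$S_{2,m}$] The space of holomorphic Jacobi cusp forms of weight $2$ and index $m$.
\item[$T_\ell$] The Hecke correspondence on $X_0(m)$ or $X^+$, for a prime $\ell\nmid m$.
\item[$W_n$] The Atkin--Lehner involution attached to an exact divisor $n$ of $m$.
\item[$X^+$, $X^*$] The quotients of $X_0(m)$ by $W_m$, and by all the $W_n$, as curves over $\QQ$.
\item[$y^\alpha$, $Z^\alpha$] A Heegner class and a Heegner divisor on $X^+$. See (\ref{e:Z}).
\item[$(\,\cdot\,)^\alpha$] The $\alpha$-eigenspace of a space on which $O_m$ acts. On modular forms $a(n)$ acts as $W_n$.
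\item[$\sim$] Linear equivalence of divisors.
\end{description}
\end{small}

\section{Jacobi Forms and Modular Curves}\label{s:back}

In this section we recall the known results that enter into the proofs.

\subsection{Weights One and Two}\label{s:forms}

Consider vectors $F=(F_r)_{r\bmod 2m}$ of holomorphic functions on $\HH$ that have expansions (\ref{e:F}) with finitely many negative exponents, and satisfy
\begin{equation}
F_r(-1/\tau)=\sqrt{\frac{\tau}{2mi}}\sum_{s\bmod 2m}\ex\Big(-\frac{rs}{2m}\Big)F_s(\tau).
\end{equation}
Necessarily $F_r=F_{-r}$. The \emph{weakly skew-holomorphic Jacobi forms} of weight $1$ and index $m$ are the functions $\sum_{s\in\ZZ}\overline{F_s(\tau)}q^{s^2/4m}y^s$. We work with $F$ directly and call it a \emph{form of index $m$}. Its \emph{polar coefficients} are the $C_F(D',r)$ with $D'<0$.

We write the expansion of a cusp form $\phi\in S_{2,m}$ as
\begin{equation}
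\phi(\tau,z)=\sum_{r\in\ZZ}\ \sum_{\substack{D'<0\\D'\equiv r^2\bmod 4m}}C_\phi(D',r)q^{(r^2-D')/4m}y^r.
\end{equation}
The coefficient $C_\phi(D',r)$ depends only on $D'$ and $\pm r\bmod 2m$. An element $a\in O_m$ acts on both kinds of forms by replacing $r$ with $ra$ in the coefficients.

The next result is Theorem 3.1 of \cite{Bor}, with the constant terms left free so that only cusp forms obstruct.

\begin{thm}[Borcherds]\label{t:dual}
Let $c(D',r)=c(D',-r)$ be complex numbers, almost all zero, indexed by $D'<0$ and $r\bmod 2m$ with $D'\equiv r^2\bmod 4m$. They are the polar coefficients of a form of index $m$ if and only if $\sum c(D',r)C_\phi(D',r)=0$ for all $\phi\in S_{2,m}$.
\end{thm}

The obstructions are related to classical modular forms by Theorem 5 of \cite{SZ}, of which we need the following part.

\begin{thm}[Skoruppa--Zagier]\label{t:SZ}
There is an $O_m$-equivariant injection $S_{2,m}\to S_2(\Gamma_0(m))$. Its image lies in the span of the $f(t\tau)$, where $f$ is a newform of level $m'$ with $f|W_{m'}=f$, and $tm'\mid m$.
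\end{thm}

We also use the operators $V_t:S_{2,m'}\to S_{2,m't}$ of \cite[\S4]{EZ}, which are given by
\begin{equation}\label{e:V}
C_{\phi|V_t}(D',r)=\sum_{d\mid\left(\frac{r^2-D'}{4m't},\,r,\,t\right)}d\,C_\phi\Big(\frac{D'}{d^2},\frac rd\Big).
\end{equation}
Each $D'/d^2$ here is a discriminant, so only $d=1$ occurs when $D'$ is fundamental.

\subsection{Heegner Divisors}\label{s:heeg}

Suppose that $R_m(D)$ is not empty. Since $D$ is fundamental, a prime dividing both $m$ and $D$ divides $m$ exactly once. By the Chinese remainder theorem $R_m(D)$ has $2^\nu$ elements. The group $O_m$ permutes them transitively, and the stabilizer of each is generated by the $a(p)$ for primes $p\mid(m,D)$. Note that $\nu=0$ if and only if $m\mid D$.

Let $\mathcal O$ be the ring of integers of $\QQ(\sqrt D)$. Each $r\in R_m(D)$ determines an ideal $\mathfrak n_r=\ZZ m+\ZZ\frac{r+\sqrt D}2$ with $\mathcal O/\mathfrak n_r\simeq\ZZ/m\ZZ$. Let $Z(D,r)$ be the sum of the $h(D)$ points $(A,A[\mathfrak n_r])$ of $X_0(m)$, where $A$ runs over the complex elliptic curves with multiplication by $\mathcal O$. These divisors have disjoint supports and are defined over $\QQ(\sqrt D)$. Complex conjugation sends $Z(D,r)$ to $Z(D,-r)$, and $W_n$ sends it to $Z(D,ra(n))$. See \cite{GKZ}.

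The following statement combines Borcherds' product construction \cite{Bor} with the rationality theorem of \cite{McG} and the Manin--Drinfeld theorem.

\begin{thm}[Gross--Kohnen--Zagier, Borcherds]\label{t:GKZ}
If $F$ is a $D$-optimal form of index $m$ with integer polar coefficients, then the class of
\[
\sum_{r\in R_m(D)}C_F(D,r)\big(Z(D,r)-h(D)\infty\big)
\]
has finite order in $J_0(m)$.
\end{thm}

We record a standard fact about isogenies. Let $x$ be a point of some $Z(D,r)$ and let $\ell\nmid m$ be prime. Then $T_\ell x$ contains points $x'$ whose curves have multiplication by the order of conductor $\ell$. We call them the \emph{descendants} of $x$. A curve of conductor $\ell$ has just one $\ell$-isogeny to a curve of conductor $1$, so $x'$ determines $x$. Since $T_\ell$ commutes with $W_m$, we obtain:
\begin{equation}\label{e:desc}
\text{on $X^+$, distinct points $\pi(x)$ have no descendant in common.}
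\end{equation}

\subsection{Reduction}

Let $m>1$ and let $\ell\nmid m$ be prime. Both $X_0(m)$ and $X^+$ have smooth proper models over $\ZZ_\ell$, and $q$ is a parameter along the section $\infty$ of each (see \cite{KM}). By the Eichler--Shimura congruence, $T_\ell x$ reduces to $\mathrm{Fr}(\bar x)+\ell\,\mathrm{Fr}^{-1}(\bar x)$, where $\bar x$ is the reduction of $x$. The reduction of a $\QQ$-rational divisor is fixed by Frobenius. Hence for every $\QQ$-rational divisor $Z$ on $X^+$,
\begin{equation}\label{e:ES}
(T_\ell-\ell-1)Z\ \text{ reduces to the zero divisor modulo $\ell$.}
\end{equation}

The supersingular points of $X_0(m)$ in characteristic $\ell$ are defined over $\FF_{\ell^2}$, and there are at least $(\ell-1)\psi(m)/12$ of them \cite{Ogg}. The Atkin--Lehner translates of $\infty$ provide at least $2^\nu$ further rational points. In the other direction we have the following bound.

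\begin{lem}[Ogg]\label{l:ogg}
If $X^+$ has a non-constant $\QQ$-rational function of degree at most $d$, then $\#X_0(m)(\FF_{\ell^2})\leq2d(\ell^2+1)$. The inequality is strict if $W_m$ fixes a point of $X_0(m)(\FF_{\ell^2})$.
\end{lem}

\begin{proof}
By semicontinuity of $h^0$, the reduction of $X^+$ also has a non-constant function of degree at most $d$, defined over $\FF_\ell$. So $\#X^+(\FF_{\ell^2})\leq d(\ell^2+1)$. The fibres of $\pi$ are the orbits of $W_m$, and the lemma follows.
\end{proof}

Finally we state the unbounded denominators theorem in the form that we need.

\begin{thm}[Calegari--Dimitrov--Tang \cite{CDT}]\label{t:CDT}
A holomorphic modular form of integer weight for a finite index subgroup of $\SL_2(\ZZ)$ whose expansion lies in $\ZZ[[q]]$ is modular for a congruence subgroup.
\end{thm}

\section{Optimal Forms}\label{s:opt}

We first translate optimality into a condition on cusp forms, and then into a relation between CM points. The two main theorems are drawn from this relation.

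\subsection{Definition}\label{s:def}

Fix $D$. Call a pair $(m,\alpha)$ \emph{admissible} if $R_m(D)$ is non-empty and $\alpha$ is a character of $O_m$ that is trivial on $-1$ and on the $a(p)$ for primes $p\mid(m,D)$. For such a pair choose $r_0\in R_m(D)$, and regard $\alpha$ as a function on $R_m(D)$ by setting $\alpha(r_0a):=\alpha(a)$.

The polar coefficients of a $D$-optimal form constitute an even function on $R_m(D)$, and the admissible $\alpha$ are a basis for the even functions. So $\Opt^\alpha_{m,D}$ vanishes unless $(m,\alpha)$ is admissible, and its dimension is at most $1$. Call $(m,\alpha)$ an \emph{optimal pair} if this dimension is $1$. By Theorem \ref{t:dual}, an admissible pair is optimal if and only if
\begin{equation}\label{e:crit}
\sum_{r\in R_m(D)}\alpha(r)C_\phi(D,r)=0\quad\text{for all }\phi\in S_{2,m}.
\end{equation}
This holds in particular when $S_{2,m}^\alpha=\{0\}$.

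\begin{lem}\label{l:exist}
The pairs listed in Theorem \ref{t:class} are optimal, and the genera of the corresponding groups are as stated there.
\end{lem}

\begin{proof}
All these pairs are admissible. In cases 1 and 2 the curve $X^*$ has genus zero (see \S\ref{s:genera}). Thus $S_2(\Gamma_0(m))^\alpha=\{0\}$, and $S_{2,m}^\alpha=\{0\}$ by Theorem \ref{t:SZ}.

In case 3 we have $\ker(\alpha)=\{\pm1\}$, so the curve attached to $\Gamma_0(m)+\ker(\alpha)$ is $X^+$, and $\dim S_2(\Gamma_0(m))^\alpha=g(X^+)-g(X^*)$. By Table \ref{tab:genera} this dimension is $1-1=0$ for $m=65$, and $3-2=1$ for $m=85$. Let $f$ be the newform of weight $2$ and level $17$. It satisfies $f|W_{17}=-f$, because $X_0(17)/W_{17}$ has genus zero. So $S_2(\Gamma_0(85))^\alpha$ is spanned by the old form $f-f|W_5$, which is not in the image of the map in Theorem \ref{t:SZ}. Hence $S_{2,m}^\alpha=\{0\}$ for both values of $m$.
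\end{proof}

The next lemma allows us to lower the index. The same use of $V_t$ appears in \S4.3 of \cite{CD}.

\begin{lem}\label{l:descent}
Let $(m,\alpha)$ be optimal and let $m'\mid m$. If $\alpha$ is the pullback of a character $\alpha'$ under the reduction map $O_m\to O_{m'}$, then $(m',\alpha')$ is optimal.
\end{lem}

\begin{proof}
The pair $(m',\alpha')$ is admissible. Given $\phi'\in S_{2,m'}$, put $\phi=\phi'|V_{m/m'}$. Then $C_\phi(D,r)=C_{\phi'}(D,r)$ by (\ref{e:V}). The map $R_m(D)\to R_{m'}(D)$ is surjective with fibres of equal size. So the sum in (\ref{e:crit}) for $\phi$ is a non-zero multiple of the corresponding sum for $\phi'$, and the latter vanishes.
\end{proof}

Now let $(m,\alpha)$ be admissible with $m\nmid D$. Then $r\neq-r$ for all $r\in R_m(D)$, and we define
\begin{equation}\label{e:Z}
Z^\alpha:=\sum_{r\in R_m(D)/\pm1}\alpha(r)\,\pi_*Z(D,r),\qquad y^\alpha:=[Z^\alpha-\deg(Z^\alpha)\infty]\in J^+(\QQ).
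\end{equation}
By \S\ref{s:heeg}, each $\pi_*Z(D,r)$ is $\QQ$-rational, and $Z^\alpha$ is a signed sum of $2^{\nu-1}h(D)$ distinct points. Pushing Theorem \ref{t:GKZ} forward to $X^+$ gives the following.

\begin{lem}\label{l:opttors}
If $(m,\alpha)$ is optimal and $m\nmid D$, then $y^\alpha$ has finite order.
\end{lem}

\subsection{Torsion}\label{s:tors}

Throughout this section $m>1$. By a \emph{CM divisor} we mean a $\QQ$-rational divisor on $X^+$ that is supported on CM points.

\begin{lem}\label{l:torsion}
Let $\ell\nmid m$ be prime. Let $E$ be a CM divisor of degree zero whose class has finite order, and which reduces to the zero divisor modulo $\ell$. Then $E$ is principal.
\end{lem}

\begin{proof}
The class of $E$ is a torsion point in the kernel of $J^+(\QQ_\ell)\to J^+(\FF_\ell)$. For odd $\ell$ this kernel is torsion-free (see the appendix to \cite{Kat}), and we are done. So let $\ell=2$. Doubling carries the kernel into the group of points that are trivial modulo $4$, and the formal logarithm shows that this group is torsion-free. Hence $2E$ is the divisor of some $u\in\QQ(X^+)$. We normalize $u$ by $u(\infty)=1$ and let $v=\sqrt u\in1+q\QQ[[q]]$. We will show that $v$ has integer coefficients, and deduce that it is a function on $X^+$.

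We first check that $u\in\ZZ[[q]]$. Singular moduli are algebraic integers, so there is a monic $H\in\ZZ[x]$ such that, for $G:=H(j)\Delta^{\deg H}\in1+q\ZZ[[q]]$, both $uG$ and $u^{-1}G$ are holomorphic modular forms for $\Gamma_0(m)$. They have rational coefficients, and therefore bounded denominators. The same is then true of $u$ and $u^{-1}$. For a prime $p$, write $u=p^bu_0$ and $u^{-1}=p^cu_1$ with $u_0,u_1\in\ZZ_p[[q]]$ non-zero modulo $p$. Then $b+c=0$ and $u_0u_1=1$. So $u_0$ has unit constant term, and $b=0$. Thus $u\in1+q\ZZ[[q]]$.

We claim next that $u\equiv1\bmod 4$. Let $\mathcal X$ be the smooth model of $X^+$ over $\ZZ_2$, and let $B$ be its local ring at the generic point of the special fibre. This is a discrete valuation ring with uniformizer $2$, whose valuation can be read off from $q$-expansions. So $u\in B^\times$, and the divisor of $u$ on $\mathcal X$ is $2\mathcal E$, where $\mathcal E$ is the closure of $E$.

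Let $x$ be a closed point of $\mathcal X$. Since $\mathcal X$ is regular, $\mathcal E$ has a local equation $f_x\in B^\times$ at $x$. The reduction of $f_x$ has neither a zero nor a pole at $x$, because $E$ reduces to zero. After dividing $f_x$ by a unit of $\mathcal O_{\mathcal X,x}$ we may therefore assume that $f_x\in1+2B$. Then $f_x^2\in1+4B$, and so
\begin{equation}\label{e:local}
u\equiv u_x\bmod 4B,\qquad\text{where }u_x:=u/f_x^2\in\mathcal O_{\mathcal X,x}^\times.
\end{equation}
It follows that the reduction of $u$ is regular on the whole special fibre. It is thus constant, and equal to $1$ by inspection at $\infty$. Consequently $u_x-1\in2\mathcal O_{\mathcal X,x}$, and (\ref{e:local}) shows that the reduction of $(u-1)/2$ is also regular everywhere. This function vanishes at $\infty$, so it is zero. We have shown that $u\in1+4q\ZZ[[q]]$. Since $\sqrt{1+4t}\in\ZZ[[t]]$, we conclude that $v\in\ZZ[[q]]$.

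Now $u$ has even order at every point of $X^+$. So $v$ is meromorphic on $\HH$, and transforms under $\Gamma_0(m)+\{\pm1\}$ by a character $\varepsilon$ with values in $\{\pm1\}$, which is trivial on all elliptic and parabolic elements. Applying Theorem \ref{t:CDT} to $vG$, we see that $\Gamma':=\Gamma_0(m)\cap\ker(\varepsilon)$ is a congruence subgroup. It contains every $\SL_2(\ZZ)$-conjugate of $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$, so it contains $\Gamma(m)$ by Wohlfahrt's theorem \cite{Woh}. It also contains $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and hence $\Gamma_1(m)$. Therefore $\varepsilon\left(\begin{smallmatrix}*&*\\ *&d\end{smallmatrix}\right)=\chi(d)$ on $\Gamma_0(m)$, for some even Dirichlet character $\chi$ modulo $m$.

Let $p\nmid2m$ be a prime with $\left(\frac{-m}p\right)=1$, and choose integers $a,b$ with $bp=ma^2+1$. We have
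\begin{equation}
\frac1{\sqrt m}\begin{pmatrix}ma&-b\\mp&-ma\end{pmatrix}\cdot
\frac1{\sqrt m}\begin{pmatrix}0&-1\\m&0\end{pmatrix}
=-\begin{pmatrix}b&a\\ma&p\end{pmatrix}.
\end{equation}
Both factors on the left are elliptic elements of $\Gamma_0(m)+\{\pm1\}$, so $\chi(p)=1$. By Dirichlet's theorem, $\chi$ is trivial on the kernel of the character $\left(\frac{-4m}\cdot\right)$ of $(\ZZ/4m\ZZ)^\times$. That character is odd and $\chi$ is even, so $\chi=1$. Since $W_m$ is elliptic, $\varepsilon$ is trivial. Thus $v$ is a function on $X^+$, and its divisor is $E$.
\end{proof}

\begin{prop}\label{p:princ}
Let $Z$ be a CM divisor such that the class of $Z-\deg(Z)\infty$ has finite order, and let $\ell\nmid m$ be prime. If $(T_\ell-\ell-1)Z=kE$ for a positive integer $k$ and a divisor $E$, then $E$ is the divisor of a $\QQ$-rational function on $X^+$.
\end{prop}

\begin{proof}
Clearly $E$ is a CM divisor of degree zero. Since $T_\ell\infty=(\ell+1)\infty$, we have $kE=(T_\ell-\ell-1)(Z-\deg(Z)\infty)$, so the class of $E$ has finite order. By (\ref{e:ES}) the divisor $kE$ reduces to zero, and hence so does $E$. Now apply Lemma \ref{l:torsion}.
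\end{proof}

\subsection{Finiteness}\label{s:fin}

\begin{prop}\label{p:bound}
Let $(m,\alpha)$ be admissible with $m\nmid D$. If $y^\alpha$ has finite order, then (\ref{e:bound}) holds for every prime $\ell\nmid m$.
\end{prop}

\begin{proof}
The divisor $E=(T_\ell-\ell-1)Z^\alpha$ is principal by Proposition \ref{p:princ}. It is not zero, since by (\ref{e:desc}) there is no cancellation among the descendants of the points of $Z^\alpha$. Write $Z^\alpha=Z_+-Z_-$ with $Z_\pm$ effective and disjoint. Then $E$ is the difference of the effective divisors $T_\ell Z_++(\ell+1)Z_-$ and $T_\ell Z_-+(\ell+1)Z_+$, each of degree $(\ell+1)2^{\nu-1}h(D)$. Lemma \ref{l:ogg} now gives
\[
\frac{(\ell-1)\psi(m)}{12}<\#X_0(m)(\FF_{\ell^2})\leq(\ell+1)(\ell^2+1)2^\nu h(D),
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bound}]
If $\Opt_{m,D}\neq\{0\}$ then some pair $(m,\alpha)$ is optimal, so (\ref{e:bound}) follows from Lemma \ref{l:opttors} and Proposition \ref{p:bound}. The least prime not dividing $m$ is $O(\log m)$. We also have $2^\nu=O_\epsilon(m^\epsilon)$ and $h(D)=O_\epsilon(|D|^{\frac12+\epsilon})$. Since $\psi(m)\geq m$, the remaining assertions follow.
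\end{proof}

\subsection{Classification}\label{s:class}

In this section $D\in\{-3,-4\}$. Suppose first that $m$ is odd, that $R_m(D)$ is non-empty, and that $m\nmid D$. Each $Z(D,r)$ is a single point $(A,A[\mathfrak n_r])$, and we denote its image in $X^+$ by $P_r=P_{-r}$.

The group $\mathcal O^\times$ preserves $A[\mathfrak n_r]$. For $D=-3$ it permutes the three subgroups of order $2$ in $A$ transitively. For $D=-4$ it fixes $A[1+i]$ and interchanges the other two. So $P_r$ has a single descendant $Q_r$ for $\ell=2$, and
\begin{equation}\label{e:T2}
T_2P_r=\begin{cases}3Q_r&\text{if }D=-3,\\P_r+2Q_r&\text{if }D=-4.\end{cases}
\end{equation}
In both cases $(T_2-3)P_r$ is a multiple of $Q_r-P_r$, by a positive integer that does not depend on $r$. So if $y^\alpha$ has finite order, Proposition \ref{p:princ} gives
\begin{equation}\label{e:rel}
\sum_{r\in R_m(D)/\pm1}\alpha(r)(Q_r-P_r)\sim0.
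\end{equation}
The $2^\nu$ points that appear here are distinct by (\ref{e:desc}). Hence $X^+$ has a $\QQ$-rational function of degree $2^{\nu-1}$.

\begin{lem}\label{l:three}
Let $(m,\alpha)$ be admissible, with $m$ odd and $\nu\geq2$. If $y^\alpha$ has finite order, then $(D,m)$ is one of $(-3,91)$, $(-4,65)$ and $(-4,85)$.
\end{lem}

\begin{proof}
Lemma \ref{l:ogg} gives $\#X_0(m)(\FF_4)\leq5\cdot2^\nu$. Let $A_0$ be the supersingular elliptic curve in characteristic $2$. The supersingular points of $X_0(m)$ are the orbits of $\operatorname{Aut}(A_0)/\{\pm1\}$ on the $\psi(m)$ cyclic subgroups of order $m$ in $A_0$. This group has order $12$. It has three elements of order $2$, each of which embeds $\ZZ[i]$ in $\operatorname{End}(A_0)$, and eight elements of order $3$, each of which embeds $\ZZ[\ex(\frac13)]$. An element that embeds $\mathcal O$ fixes the $2^\nu$ subgroups $A_0[\mathfrak n_r]$. By Burnside's lemma the number of orbits is at least $(\psi(m)+8\cdot2^\nu)/12$ for $D=-3$, and at least $(\psi(m)+3\cdot2^\nu)/12$ for $D=-4$. Adding $2^\nu$ cusps, we obtain
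\begin{equation}\label{e:sharp}
\psi(m)\leq40\cdot2^\nu\quad(D=-3),\qquad\psi(m)\leq45\cdot2^\nu\quad(D=-4).
\end{equation}
If $m\equiv1\bmod 4$ these inequalities are strict. Indeed, $W_m$ fixes the point $i/\sqrt m$, and $2$ ramifies in $\QQ(\sqrt{-m})$. So the reduction of this point is supersingular, and therefore lies in $X_0(m)(\FF_4)$.

The primes counted by $\nu$ split in $\QQ(\sqrt D)$. For $D=-3$ they are among $7,13,19,31,\dots$. If $\nu\geq3$ then $\psi(m)/2^\nu\geq4\cdot7\cdot10$, which contradicts (\ref{e:sharp}). If $\nu=2$ then $\psi(m)\leq160$, so $m$ is $91$ or $133$. For $D=-4$ the primes are among $5,13,17,29,37,\dots$. If $\nu\geq3$ then $\psi(m)/2^\nu\geq3\cdot7\cdot9$, which is again too large. If $\nu=2$ then $\psi(m)\leq180$, so $m$ is $65$, $85$ or $145$. Finally, $133$ and $145$ are $1$ modulo $4$ and give equality in (\ref{e:sharp}), so they are excluded.
\end{proof}

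\begin{prop}\label{p:odd}
Let $(m,\alpha)$ be admissible, with $m$ odd and $m\nmid D$. Then $y^\alpha$ has finite order if and only if $(m,\alpha)$ is listed in Theorem \ref{t:class}.
\end{prop}

\begin{proof}
The listed pairs give classes of finite order by Lemmas \ref{l:exist} and \ref{l:opttors}. Suppose conversely that $y^\alpha$ has finite order.

If $\nu=1$ then admissibility forces $\alpha=1$, and (\ref{e:rel}) reads $Q_r\sim P_r$. So $X^+$ has genus zero. The odd $m$ in (\ref{e:ogglist}) for which $D$ is a square modulo $4m$ are exactly the odd $m$ listed in case 1 or case 2 of Theorem \ref{t:class}, according as $D=-3$ or $D=-4$.

If $\nu\geq2$ then $m\in\{65,85,91\}$ by Lemma \ref{l:three}, and $\nu=2$. Write $P,P'$ for the two points $P_r$, and $Q,Q'$ for their descendants. The involution $w$ of $X^+$ with quotient $X^*$ interchanges $P$ with $P'$, and $Q$ with $Q'$.

Let $m=91$ and $\alpha=1$. By (\ref{e:rel}) there is a function $f$ with divisor $Q+Q'-P-P'$, and then $f\circ w=\pm f$. According to Table \ref{tab:genera}, the involution $W_{13}$ has a fixed point, and hence so does $w$. This point is not a zero or pole of $f$, so $f\circ w=f$. Thus $f$ descends to a function of degree $1$ on $X^*$. But $X^*$ has genus one, so this is impossible.

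Let $m=91$ and $\alpha\neq1$. Now (\ref{e:rel}) says that $Q+P'\sim Q'+P$. We may also take $\ell=3$. The group $\mathcal O^\times$ fixes $A[\sqrt{-3}]$ and permutes the other three subgroups of order $3$ transitively. So $T_3P=P+3S$ and $T_3P'=P'+3S'$, for distinct points $S,S'$ of conductor $3$. Proposition \ref{p:princ} gives $S+P'\sim S'+P$. The curve $X^+$ has genus two, so it has only one pencil of degree $2$, and only one member of that pencil contains $P'$. Therefore $Q=S$. This is impossible, since $Q$ has conductor $2$.

It remains to exclude $\alpha=1$ for $m\in\{65,85\}$. We already know that $y^{\alpha_m}$ has finite order. If $y^1$ did too, then so would the class of $P-\infty$. Proposition \ref{p:princ} with $Z=P$ would then give $Q\sim P$, whereas $X^+$ has positive genus.
\end{proof}

We can now complete the classification.

\begin{proof}[Proof of Theorem \ref{t:class}]
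In view of Lemma \ref{l:exist}, we have to show that every optimal pair $(m,\alpha)$ is listed. If $m\mid D$ then $m\leq3$ and $\alpha=1$, and the pair is listed. If $m$ is odd and $m\nmid D$, we apply Lemma \ref{l:opttors} and Proposition \ref{p:odd}.

Suppose that $m$ is even. Admissibility requires that $D=-4$, that $m=2m'$ with $m'$ odd, and that $\alpha(a(2))=1$. So $\alpha$ is pulled back from a character $\alpha'$ of $O_{m'}$. The pair $(m',\alpha')$ is optimal by Lemma \ref{l:descent}, and is therefore listed. Hence either $\alpha=1$ and $m\in\{2,10,26,34,50,58,82\}$, or $\alpha\neq1$ and $m\in\{130,170\}$. We must exclude $58$, $82$, $130$ and $170$.

For each of these indices, Table \ref{tab:blocks} exhibits a form $\phi\in S_{2,m}$ together with its coefficients $C_\phi(-4,r)$. For $m=58$ and $m=82$ the set $R_m(-4)/\pm1$ has one element, and the coefficient there is non-zero. For $m=130$ and $m=170$ it has two elements, on which $\alpha$ takes opposite values, and the two coefficients are $1$ and $-1$. In every case (\ref{e:crit}) fails, so the pair is not optimal.
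\end{proof}

\begin{cor}\label{c:pos}
Let $D\in\{-3,-4\}$ be a square modulo $4m$. There is a $D$-optimal form of index $m$ whose polar coefficients are non-negative and not all zero if and only if $\Gamma_0(m)+O_m$ has genus zero.
\end{cor}

\begin{proof}
The average of such a form over $O_m$ still has a pole. So $(m,1)$ is optimal, and the genus is zero by Theorem \ref{t:class}. Conversely, if the genus is zero then $S_{2,m}$ has no non-zero $O_m$-invariant element by Theorem \ref{t:SZ}, and (\ref{e:crit}) holds for $\alpha=1$.
\end{proof}

\subsection{Non-Vanishing}\label{s:L}

A newform $f$ of weight $2$ and level $m'$ determines a character $\alpha_f$ of $O_{m'}$ through its Atkin--Lehner eigenvalues. If $m'\mid m$ we also regard $\alpha_f$ as a character of $O_m$.

\begin{cor}\label{c:L}
Let $D$ be a negative fundamental discriminant, and let $(m,\alpha)$ be admissible with $m>1$ and $(m,D)=1$. Assume either that (\ref{e:bound}) fails for some prime $\ell\nmid m$, or that $D\in\{-3,-4\}$ and $(m,\alpha)$ is not listed in Theorem \ref{t:class}. Then there is a newform $f$ of weight $2$ and level dividing $m$ such that $\alpha_f=\alpha$ and $L'(f,1)L(f\otimes\chi_D,1)\neq0$.
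\end{cor}

\begin{proof}
If $D\in\{-3,-4\}$ then the hypotheses force $m$ to be odd. So in either case $y^\alpha$ has infinite order, by Proposition \ref{p:bound} or Proposition \ref{p:odd}. Write $y_m(r)$ for the class of $Z(D,r)-h(D)\infty$ in $J_0(m)(\overline\QQ)\otimes\CC$. Then $\sum_{a\in O_m}\alpha(a)y_m(r_0a)\neq0$.

By Atkin--Lehner theory there are a newform $f$ of level $m'\mid m$, and a degeneracy map $X_0(m)\to X_0(m')$, such that the image of this sum has non-zero $f$-component. Each degeneracy map sends $y_m(r)$ to $y_{m'}(r)$. So the component in question is
\[
\Big(\sum_{a\in O_m}\alpha(a)\alpha_f(a)\Big)\,y_{m'}(r_0)_f.
\]
It follows that $\alpha_f=\alpha$ and $y_{m'}(r_0)_f\neq0$. The Gross--Zagier formula (\cite{GZ}, and \cite{CST} for even $D$) states that the height of $y_{m'}(r_0)_f$ is a non-zero multiple of the derivative of $L(f,s)L(f\otimes\chi_D,s)$ at $s=1$. So this derivative is non-zero. Since $\alpha(-1)=1$ we have $f|W_{m'}=f$, and hence $L(f,1)=0$. The corollary follows.
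\end{proof}

\appendix

\section{Computations}

\subsection{Genera}\label{s:genera}

By \cite{Ogg}, together with the classical lists of the $X_0(m)$ of genus at most one, $X^+$ has genus zero exactly for
\begin{equation}\label{e:ogglist}
m\leq21\quad\text{and}\quad m=23,\,24,\,25,\,26,\,27,\,29,\,31,\,32,\,35,\,36,\,39,\,41,\,47,\,49,\,50,\,59,\,71.
\end{equation}
For these $m$ the curve $X^*$ has genus zero too. This covers every index in cases 1 and 2 of Theorem \ref{t:class} except $34$, and $\Gamma_0(34)+O_{34}$ is the genus zero group $34+$ of \cite{CN}.

Let $m$ be odd and square-free, and let $n>3$ divide $m$. The number of fixed points of $W_n$ on $X_0(m)$ is
\begin{equation}
\big(h(-4n)+h(-n)\big)\prod_{p\mid\frac mn}\Big(1+\Big(\frac{-n}p\Big)\Big),
\end{equation}
where $h$ denotes the class number of the order of the given discriminant, and $h(-n)$ is omitted unless $n\equiv3\bmod 4$ (see \cite{Ogg}). We have $h(-52)=h(-91)=2$, $h(-260)=8$, $h(-340)=4$ and $h(-364)=6$. The Riemann--Hurwitz formula now yields Table \ref{tab:genera}.

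\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
$m=pp'$&$g(X_0(m))$&fixed points of $W_p,\ W_{p'},\ W_m$&$g(X^+)$&$g(X^*)$\\
\midrule
$65=5\cdot13$&$5$&$0,\ 0,\ 8$&$1$&$1$\\
$85=5\cdot17$&$7$&$0,\ 0,\ 4$&$3$&$2$\\
$91=7\cdot13$&$7$&$0,\ 4,\ 8$&$2$&$1$\\
\bottomrule
\end{tabular}
\caption{Genera of Atkin--Lehner quotients.}\label{tab:genera}
\end{table}

\subsection{Theta Blocks}

Let $\Lambda$ be the set of $x=(x_0,\dots,x_4)\in\ZZ^5$ whose entries sum to zero and are distinct modulo $5$. Let $\sgn(x)$ be the sign of the permutation $i\mapsto x_i$ of $\ZZ/5\ZZ$. For $v\in\ZZ^5$ with distinct entries put
\begin{equation}
\phi_v(\tau,z):=\sum_{x\in\Lambda}\sgn(x)\,q^{x\cdot x/10}\,y^{x\cdot v}.
\end{equation}
By Macdonald's identity for the root system $A_4$ \cite{Mac}, this is up to sign the theta block $\eta(\tau)^{-6}\prod_{i<j}\vartheta(\tau,(v_i-v_j)z)$, where $\vartheta$ is the odd Jacobi theta function. It is a holomorphic Jacobi form of weight $2$ and index $m=\frac12\sum_{i<j}(v_i-v_j)^2$ (see \cite{GSZ}). If $m$ is square-free then it is a cusp form, because its coefficients of discriminant zero all equal its constant term, which vanishes.

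Suppose that $x$ contributes to $C_{\phi_v}(-4,r)$ for a given integer $r$, so that $x\cdot v=r$ and $x\cdot x=5(r^2+4)/2m$. Let $\bar v$ be the projection of $v$ to the hyperplane of vectors with sum zero. Then $\bar v\cdot\bar v=2m/5$, and
\begin{equation}
\Big\|x-\frac{5r}{2m}\bar v\Big\|^2=x\cdot x-\frac{5r^2}{2m}=\frac{10}m.
\end{equation}
For $m>40$ at most one integer vector satisfies this. So once a contributing $x$ has been found, we have $C_{\phi_v}(-4,r)=\sgn(x)$. Table \ref{tab:blocks} gives such an $x$ for every class in $R_m(-4)/\pm1$, for the four indices required in \S\ref{s:class}.

\begin{table}[ht]
\centering
\begin{tabular}{rcrcr}
\toprule
$m$&$v$&$r$&$x$&$C_{\phi_v}(-4,r)$\\
\midrule
$58$&$(0,1,2,4,6)$&$34$&$(-4,-2,-1,2,5)$&$1$\\
$82$&$(0,1,3,5,7)$&$18$&$(-2,-1,0,1,2)$&$1$\\
$130$&$(-5,-1,0,1,5)$&$94$&$(-9,-2,0,2,9)$&$-1$\\
&&$114$&$(-11,-2,0,2,11)$&$1$\\
$170$&$(-5,-3,0,3,5)$&$26$&$(-2,-1,0,1,2)$&$1$\\
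&&$94$&$(-7,-4,0,4,7)$&$-1$\\
\bottomrule
\end{tabular}
\caption{Coefficients of discriminant $-4$.}\label{tab:blocks}
\end{table}

\end{document}
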